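# Uniform semiclassical correlations of chaotic wave functions across the turning surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy averaged autocorrelation $C_\varepsilon(q^+,q^-,E)$ of the eigenfunctions of a smooth Hamiltonian when the two points approach and cross the boundary of the classically allowed region. There the direct and the reflected trajectories merge, and the Bessel approximation of Toscano and Lewenkopf fails. We derive the uniform approximation that they left open. It holds to all orders in $\hbar$, in any dimension, with or without a magnetic field, and in a region whose size does not depend on $\hbar$. With time reversal symmetry its leading term is an explicit function of the actions and stabilities of the two trajectories. At turning points that do not lie on a periodic orbit it remains valid for windows of any fixed width in units of $\hbar$, without spatial averaging. We also obtain the sharp spectral projector with a remainder that is optimal on the boundary.

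PACS numbers: 05.45.Mt, 03.65.Sq

## I. INTRODUCTION AND MOTIVATION

Much of what is known about the eigenfunctions of classically chaotic systems is expressed through their two-point correlation. Berry [1] found that over a few wavelengths it is a Bessel function that depends only on the local momentum. Hortikar and Srednicki [2] wrote it at large separations as a sum over classical trajectories. Toscano and Lewenkopf [3] joined the two results by a uniform approximation for the shortest trajectory, analogous to Babich's expansion for a point source [4].

These formulae break down near the turning surface $V(q)=E$. The shortest trajectory then coalesces with a second one, which is reflected by the potential. Reference [3] identified this coalescence of "short" and "long" chords and left its treatment as an open problem. The region is of practical interest, because the coupling of a quantum dot to its leads depends on the wave function at the edge of the dot [5].

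Most later work replaces the potential by a linear ramp. This gives the Airy random waves of Bies and Heller [6,7] and the edge kernel of trapped fermions [8]. The corresponding scaling limit was proved by Hanin, Zelditch and Zhou [9] for the isotropic oscillator, and by Deleporte and Lambert [10] for the spectral projector of a general potential. Both theorems concern points within $O(\hbar^{2/3})$ of a turning point and have relative error $O(\hbar^{1/3})$.

Uniform formulae are known in more special settings: one-dimensional wave functions [11], densities in one-dimensional or radial potentials [12,13], the fold of the Coulomb Green function [14], and the vicinity of a glancing trajectory [15].

The closest general result is due to Ivrii [16]. He obtains the spectral projector near the turning surface with remainder $O(\hbar^{1-d})$ in dimension $d\ge3$. For $d=2$ he reaches $O(\hbar^{-1})$, except where the two trajectories coalesce at distances between $\hbar^{4/9}$ and $\hbar^{1/3}$. Such remainders are as large as the whole contribution of an energy window of width $\hbar$, so they do not determine the correlation studied in Ref. [3].

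Here we solve the problem of Ref. [3] for every smooth confining potential, wherever the force on the turning surface is nonzero. The method is that of Chester, Friedman and Ursell, Bleistein, and Duistermaat [17], applied to a phase with a pole and four saddles. The use of a preparation theorem in this problem was suggested, for the oscillator, in a footnote of Ref. [9].

Section II reduces the spectral average to a single time integral and gives the normal form of its phase. Section III presents the main result, Eq. (12), and its consequences for different energy averages. Section IV discusses the range of validity. The proofs are completed in three appendices.

## II. THE SPECTRAL AVERAGE AND ITS SEMICLASSICAL APPROXIMATION

We take unit mass and

$$\hat H=\tfrac12(-i\hbar\nabla-A)^2+V \tag{1}$$

on $\mathbb R^d$, where $A$ and $V$ are real and smooth and $V\to+\infty$ at infinity. The eigenvalues and normalized eigenfunctions are $E_n$ and $\psi_n$. We write $\lambda=(q^+,q^-,E)$, $\xi=q^+-q^-$, $q=(q^++q^-)/2$ and $B_{jk}=\partial_jA_k-\partial_kA_j$.

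An energy window is specified by a time weight $\chi$:

$$K_\chi(\lambda)=\sum_n f_\chi(E-E_n)\,\psi_n(q^+)\psi_n^*(q^-),\qquad f_\chi(s)=\frac1{2\pi\hbar}\int\chi(t)\,e^{ist/\hbar}\,dt. \tag{2}$$

For $\chi(0)=1$ the autocorrelation is $C_\varepsilon=\Delta\,K_\chi$, with $\Delta$ the mean level spacing. We denote by $K_\chi^\pm$ the contributions of $\pm t>0$.

We take $\chi$ smooth, independent of $\hbar$, and compactly supported in $|t|<T$, so that $\varepsilon\sim\hbar/T$. The Lorentzian window of Ref. [3], for which the sum diverges at $\xi=0$ if $d\ge4$, is treated in Sec. III C.

For $A=0$ and even $\chi$, the main result of Ref. [3] reads

$$K_\chi\simeq\frac{2\pi\,\chi(t_0)}{(2\pi\hbar)^{d/2+1}}\,\big(|D_0|S_0\big)^{1/2}J_{d/2-1}(S_0/\hbar). \tag{3}$$

Here $t_0$, $S_0$ and $D_0$ are the time, action and stability determinant of the shortest trajectory.

### A. The short time propagator

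We parametrize a trajectory of duration $t$ by $s\in[0,1]$, so that

$$\gamma''=tB(\gamma)\gamma'-t^2\nabla V(\gamma),\qquad \gamma(0)=q^-,\quad\gamma(1)=q^+. \tag{4}$$

For small $|t|$ there is a unique solution close to the straight segment. Its Hamilton principal function $R$ has a pole at $t=0$, but

$$F(t,\lambda)\equiv t(R+Et)=\int_0^1\Big[\tfrac12|\gamma'|^2+tA(\gamma)\cdot\gamma'+t^2\big(E-V(\gamma)\big)\Big]ds \tag{5}$$

is smooth. With bars denoting averages over the segment,

$$F=\tfrac12|\xi|^2+t\,\xi\cdot\bar A+t^2(E-\bar V)-\tfrac1{24}\big|tB(q)\xi-t^2\nabla V(q)\big|^2+O\big(t^2(|t|+|\xi|)^3\big). \tag{6}$$

Reversing the path shows that $F$ is unchanged by $t\to-t$ combined with $q^+\leftrightarrow q^-$. If $A=0$, it is even in $t$.

Let $\lambda$ range over a bounded set, with $\xi\neq0$, and let $T$ be small. Appendix A shows that for every $M\ge3d$

$$K^\pm_\chi=\frac1{2\pi\hbar}\int_{\pm t>0}\frac{\chi(t)\,e^{iF/\hbar t}}{(2\pi i\hbar t)^{d/2}}\sum_{k=0}^M(i\hbar t)^ku_k\,dt+O(\hbar^{M-3d}), \tag{7}$$

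uniformly down to $\xi\to0$. The $u_k$ are smooth, and $u_0=\det(-\partial^2F/\partial q^+\partial q^-)^{1/2}$. Powers take their principal values.

The integral is defined by removing a neighborhood of $t=0$ with a smooth cutoff and letting it shrink. The limit exists because each integration by parts near the pole gains a factor $t$. For the same reason, smooth substitutions and integrations by parts produce no terms at $t=0$.

The stationary points $t_l$ of $\Phi=F/t$ are the trajectories of energy $E$. Their actions and stability determinants are

$$S_l=\Phi(t_l),\qquad |D_l|=\frac{|\det(\partial^2R/\partial q^+\partial q^-)|}{|\partial_t^2R|}=\frac{u_0(t_l)^2}{|t_l|^d\,|\Phi''(t_l)|}. \tag{8}$$

### B. The role of the turning surface

Fix a point $q_0$ with $\nabla V(q_0)\ne0$, and set

$$\lambda_0=(q_0,q_0,V(q_0)),\qquad \mu=\big(|\nabla V(q_0)|^2/2\big)^{1/3}.$$

By Eq. (6), $F(t,\lambda_0)=-\mu^3t^4/12+O(t^5)$. Four stationary points thus meet the pole at $\lambda_0$, whereas Eq. (3) accounts for two.

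In Appendix B we construct a smooth change of variable $w(t,\lambda)$, with $w(0,\lambda)=0$ and $\partial_tw>0$, such that

$$\Phi(t,\lambda)=\phi(w)\equiv\sigma+\frac aw+bw+cw^2-\frac{w^3}{12} \tag{9}$$

exactly, in a neighborhood of $(0,\lambda_0)$. The parameters are smooth real functions of $\lambda$. Both $\sigma$ and $c$ vanish at $\xi=0$. If $A=0$, they vanish identically and $w$ is odd in $t$.

Comparing the poles gives $a=\frac12|\xi|^2\partial_tw(0,\lambda)\ge0$. At $\lambda_0$ we have $w=\mu t+O(t^3)$. We vary Eq. (9) to first order in $\lambda$ and compare the coefficients of $1$, $t$ and $t^2$ with Eq. (6). With $\delta=|\lambda-\lambda_0|$, this yields

$$\begin{aligned}a&=\tfrac12\mu|\xi|^2\,[1+O(\delta)],& b&=\frac{E-V(q)}\mu+O(\delta^2),\\ \sigma&=\xi\cdot A(q)+O(\delta^2),& c&=\frac{\nabla V\cdot B\xi}{12\mu^2}+O(\delta^2).\end{aligned} \tag{10}$$

## III. CORRELATIONS AT THE TURNING SURFACE FOR DIFFERENT ENERGY AVERAGES

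The canonical integrals of the phase (9) are the entire functions

$$\mathcal I_\nu(a,b,c)=\frac1{2\pi}\int_{\mathbb R-i}(iw)^{-\nu}\exp\Big[i\Big(\frac aw+bw+cw^2-\frac{w^3}{12}\Big)\Big]dw. \tag{11}$$

For $c=0$ they describe a uniform force field [8,9], and a term in $w^2$ occurs in a magnetic model of Ref. [16]. For $a>0$ the contour can be bent into an incoming ray $\arg w=-5\pi/6$ and an outgoing ray $\arg w=-\pi/6$. We call their contributions $\mathcal I^-_\nu$ and $\mathcal I^+_\nu$.

We now insert Eq. (9) into Eq. (7) and divide the amplitude by the quartic $w^2\phi'(w)$. The cubic remainder gives four canonical integrals, and the quotient gains a factor $\hbar$ upon integration by parts. Appendix B iterates this step and bounds the error, with the following result.

*Let $\nabla V(q_0)\neq0$. There are a time $T>0$ and a neighborhood $\mathcal U$ of $\lambda_0$, both independent of $\hbar$, such that for every $\chi\in C_c^\infty(-T,T)$*

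$$\boxed{K_\chi(\lambda)\sim\frac{e^{i\sigma/\hbar}}{(2\pi)^{d/2}\,\hbar^{2(d+1)/3}}\sum_{k\ge0}\sum_{j=0}^3\hbar^{k+j/3}\,\alpha_{jk}(\lambda)\;\mathcal I_{d/2-j}\Big(\frac a{\hbar^{4/3}},\frac b{\hbar^{2/3}},\frac c{\hbar^{1/3}}\Big)} \tag{12}$$

*with smooth coefficients $\alpha_{jk}$ independent of $\hbar$. For every $L$, truncation at a sufficiently large $k$ leaves an error $O(\hbar^L)$, uniformly on $\mathcal U$. For $d\le3$ the same holds for $K_\chi^\pm$ with $\mathcal I^\pm$, uniformly in $\xi\ne0$.*

Each of the two points may be allowed, forbidden or on the turning surface, and in $K_\chi$ they may coincide.

The parameters and the leading coefficients are tied to the classical motion. At a nondegenerate saddle $w_l=w(t_l)$ we have $dt/dw=|\phi''/\Phi''|^{1/2}$, and the cubic remainder equals the amplitude $\chi u_0(w/t)^{d/2}dt/dw$. Equation (8) then gives

$$\phi(w_l)=S_l,\qquad \sum_{j=0}^3\alpha_{j0}(iw_l)^j=\Lambda_l\,|w_l|^{d/2}|\phi''(w_l)|^{1/2},\qquad \Lambda_l\equiv\chi(t_l)|D_l|^{1/2}. \tag{13}$$

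Where there are four real saddles, two for each direction of travel, these are four equations for $\sigma,a,b,c$ and four for the $\alpha_{j0}$. Elsewhere Appendix B supplies a smooth continuation. If $V$ and $A$ are analytic and $\chi=1$ near $t=0$, this can be taken to be the analytic continuation near $\lambda_0$, that is, the one given by complex trajectories.

### A. Large smoothing regime

Let $A=0$ and let $\chi$ be even. Then $\alpha_{jk}=0$ for odd $j+k$, so only two functions appear at leading order. We put

$$X=(b+\sqrt a)\,\hbar^{-2/3},\qquad Y=(b-\sqrt a)\,\hbar^{-2/3}.$$

For $Y>0$ the saddles are $\pm\hbar^{1/3}v_l$. The direct trajectory has $v_0=\sqrt X-\sqrt Y$ and the reflected one has $v_1=\sqrt X+\sqrt Y$. Their critical values are $\frac23\hbar(X^{3/2}\mp Y^{3/2})$, so that

$$X=\Big[\frac{3(S_1+S_0)}{4\hbar}\Big]^{2/3},\qquad Y=\Big[\frac{3(S_1-S_0)}{4\hbar}\Big]^{2/3}. \tag{14}$$

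We also have $|\phi''(w_l)|=2\hbar^{1/3}\sqrt{XY}/v_l$ and $v_1^2-v_0^2=4\sqrt{XY}$. Solving Eq. (13), we find that the term $k=0$ of Eq. (12) is

$$\begin{aligned}K_\chi\simeq\frac{\sqrt\pi\,(XY)^{-1/4}}{2\,(2\pi\hbar)^{(d+1)/2}}\Big[&\Lambda_0\,v_0^{(d-1)/2}\big(v_1^2\,\mathcal I_{d/2}+\mathcal I_{d/2-2}\big)\\ -\,&\Lambda_1\,v_1^{(d-1)/2}\big(v_0^2\,\mathcal I_{d/2}+\mathcal I_{d/2-2}\big)\Big],\end{aligned} \tag{15}$$

where the arguments of $\mathcal I_\nu$ are $\big((X-Y)^2/4,\,(X+Y)/2,\,0\big)$. This is the extension of Eq. (3) to the turning surface. Its apparent singularities cancel, because $\alpha_{00}$ and $\alpha_{20}$ are smooth.

All the functions needed follow from

$$\mathcal I_{1/2}=2\sqrt\pi\,\mathrm{Ai}(-X)\,\mathrm{Ai}(-Y),\qquad \mathcal I_1=2\int_{-\infty}^\infty\mathrm{Ai}(k^2-X)\,\mathrm{Ai}(k^2-Y)\,dk \tag{16}$$

and the relations $\mathcal I_{\nu+1}=-\partial_a\mathcal I_\nu$ and $\mathcal I_{\nu-1}=\partial_b\mathcal I_\nu$, read off from Eq. (11). The first identity is the known integral for a product of Airy functions [18]. The second follows from it and $(iw)^{-1/2}=\pi^{-1/2}\int e^{-iwk^2}dk$.

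For $d=1$, Eq. (15) is a product of two Langer wave functions when $\chi(t_0)=\chi(t_1)$. For $d=3$ it becomes

$$\begin{aligned}K_\chi\simeq\frac1{2\pi\hbar^2}\Big[&(\Lambda_1+\Lambda_0)(Y/X)^{1/4}\,\mathrm{Ai}'(-X)\,\mathrm{Ai}(-Y)\\ +\,&(\Lambda_1-\Lambda_0)(X/Y)^{1/4}\,\mathrm{Ai}(-X)\,\mathrm{Ai}'(-Y)\Big].\end{aligned} \tag{17}$$

In the Coulomb problem, sums and differences of actions arise from Lambert's theorem [14]. Here they arise without any separability.

The two trajectories merge on the fold $Y=0$, which to first order is $E-V(q)=|\nabla V||\xi|/2$. For $d\geq2$, two points at a small depth $z$ therefore reach the fold at a separation close to $2z$, and there $D_0$ diverges. Equation (3) can thus fail many wavelengths inside the allowed region, while Eq. (15) remains valid.

We now examine three limits. When the saddles are well separated from each other and from the pole, stationary phase turns Eq. (15) into

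$$K_\chi\simeq\frac{2}{(2\pi\hbar)^{(d+1)/2}}\sum_{l=0,1}\Lambda_l\cos\Big[\frac{S_l}\hbar-(d-1+2l)\frac\pi4\Big],$$

which is the trajectory sum of Ref. [2].

Near a diagonal point with $E>V$, Appendix B applies with the simpler phase $\sigma+S^2/4w+w$. It gives, in the same sense as Eq. (12),

$$K_\chi\sim\frac{e^{i\sigma/\hbar}}{\hbar(2\pi\hbar)^{d/2}}\sum_{k\ge0}\sum_{j=0}^1\hbar^k\beta_{jk}\,(S/2)^{1+j-d/2}J_{d/2-1-j}(S/\hbar). \tag{18}$$

For $A=0$ and even $\chi$ we have $S=S_0$, $\beta_{10}=0$ and $\beta_{00}=\sqrt2\,\Lambda_0(S_0/2)^{(d-1)/2}$. The leading term is exactly Eq. (3).

Finally, for $|\lambda-\lambda_0|=O(\hbar^{2/3})$, Eq. (10) and $\alpha_{00}(\lambda_0)=\chi(0)\mu^{d/2-1}$ give

$$K_\chi=\frac{\mu^{d/2-1}e^{i\xi\cdot A/\hbar}}{(2\pi)^{d/2}\hbar^{2(d+1)/3}}\Big[\chi(0)\,\mathcal I_{d/2}\Big(\frac{\mu|\xi|^2}{2\hbar^{4/3}},\frac{E-V(q)}{\mu\hbar^{2/3}},0\Big)+O(\hbar^{1/3})\Big]. \tag{19}$$

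This is the linear ramp correlation [6,7,9]. For $A=0$ and even $\chi$ the error is $O(\hbar^{2/3})$.

Equations (12) and (18) exhaust the large smoothing regime, with or without a magnetic field, when $E$ is not a critical value of $V$. Near a diagonal point with $E<V$ we have $K_\chi=O(\hbar^\infty)$ for small $T$, by Eq. (B5). Finitely many neighborhoods of these three kinds cover the diagonal over any bounded region. Outside them $|\xi|$ is bounded below, so for small $T$ the phase is not stationary and again $K_\chi=O(\hbar^\infty)$.

### B. Small smoothing regime

Now let $\chi$ be supported in $|t|<T_1$, with $T_1$ fixed but arbitrarily large. Over an interior point the energy shell is a sphere of momenta, and long closed trajectories generally contribute. Reference [3] removes the nonperiodic ones by a spatial average.

Over $q_0$, at energy $V(q_0)$, the shell is the single point of zero velocity. A trajectory that returns to $q_0$ must therefore be periodic. Let $\chi_0\in C_c^\infty(-T,T)$ be even and equal to 1 for $|t|\le T/2$. Appendix C proves the following.

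*If the trajectory released from rest at $q_0$ has no period in $(0,T_1]$, then*

$$K_\chi=K_{\chi\chi_0}+O(\hbar^\infty) \tag{20}$$

*uniformly in a neighborhood of $\lambda_0$ that depends on $T_1$ but not on $\hbar$. Hence Eq. (12) holds there, to all orders, for the narrow window $\chi$.*

In a chaotic system with finitely many periodic orbits below any given period, this excludes only finitely many points of a regular turning surface for each $T_1$. No spatial average is required at the others.

### C. Sharp and Lorentzian averages

Let $d\ge2$ and $\ell^\pm=|E-V(q^\pm)|+\hbar^{2/3}$. In Appendix C we deduce from Eq. (12) that, for $\lambda$ near $\lambda_0$,

$$\sum_n\Big(1+\frac{|E-E_n|}\hbar\Big)^{-2d}|\psi_n(q^+)\psi_n(q^-)|\le C\,\mathcal R,\qquad \mathcal R\equiv\hbar^{1-d}(\ell^+\ell^-)^{(d-2)/4}. \tag{21}$$

This bound controls a change of window. For the sharp projector it leads to

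$$\sum_{E_n\le E}\psi_n(q^+)\psi_n^*(q^-)=\frac{e^{i\sigma/\hbar}}{(2\pi)^{d/2}\hbar^{2d/3}}\sum_{k=0}^{M}\sum_{j=0}^3\hbar^{k+j/3}\,\tilde\alpha_{jk}\,\mathcal I_{d/2+1-j}+O(\mathcal R), \tag{22}$$

uniformly in a fixed neighborhood of $\lambda_0$, for any sufficiently large $M$. The arguments are those of Eq. (12). The $\tilde\alpha_{j0}$ obey Eq. (13) with $\chi=\chi_0$ and with $\Lambda_l$ replaced by $\Lambda_lw_l/t_l$.

For $d=2$ the remainder is $O(\hbar^{-1})$ throughout, including the zone not reached in Ref. [16]. For $d\ge3$ it improves on $\hbar^{1-d}$ by the factor $(\ell^+\ell^-)^{(d-2)/4}$.

On the turning surface $\mathcal R=\hbar^{(1-2d)/3}$, as in Ref. [10]. This order is optimal. For the isotropic oscillator the left side of Eq. (22), at $\xi=0$, jumps by this order at an eigenvalue [9], while the main term is continuous in $E$.

The Lorentzian of width $\varepsilon=\kappa\hbar$, with fixed $\kappa\ge1$, has the weight $e^{-\kappa|t|}$. The Fourier transform of $(1-\chi_0)e^{-\kappa|t|}$ is bounded by $Ce^{-\kappa T/3}(1+|s|)^{-2d}$. For $d=2,3$, Eq. (21) therefore gives

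$$C_\varepsilon/\Delta=K^+_{\chi_0e^{-\kappa t}}+K^-_{\chi_0e^{\kappa t}}+O\big(e^{-\kappa T/3}\,\mathcal R/\hbar\big), \tag{23}$$

with a constant independent of $\kappa$. Each of the two terms has the expansion (12) with $\mathcal I^\pm$. The first alone, multiplied by $-2\pi i$, gives the Green function $(E+i\varepsilon-\hat H)^{-1}$ with the same error. This extends the point source expansion of Ref. [4] to a source on the turning surface.

## IV. CONCLUSIONS

We obtained the averaged autocorrelation of eigenfunctions where the direct and reflected trajectories coalesce. Equation (12) connects the Bessel law, the trajectory sum and the linear ramp limit, with an error smaller than any power of $\hbar$. Compared with the scaling theorems [9,10], the region described grows from size $\hbar^{2/3}$ to a fixed size. Compared with the projector estimates [16], single windows of width $\hbar$ are resolved, and the fold is included.

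The results have definite limits. Equilibria on the turning surface are excluded, and we assume a flat metric and smooth coefficients, which Ref. [16] does not. The errors are absolute, so exponentially small tunneling tails are not determined. For narrow windows we have not computed the extra terms at points where a periodic orbit touches the turning surface. Nothing is asserted about individual chaotic eigenstates. Chaos enters only in Sec. III B, through the isolation of periodic orbits.

## APPENDIX A: DEMONSTRATION OF EQS. (6) AND (7)

Short time propagators of this form were constructed by Fujiwara and Yajima [19]. We give a direct argument that needs no growth conditions on the coefficients.

Let $|\xi|\le r$ on the bounded set considered. At $t=0$, the solution of Eq. (4) with $\gamma(0)=q^-$ and $\gamma'(0)=p$ ends at $q^-+p$. For small $T$ and $|t|<T$, the map $p\mapsto\gamma(1)$ is therefore a diffeomorphism of $|p|<3r$ onto a set containing $|\xi|\le2r$. This defines $F$ smoothly, on a domain that contains $(st,\gamma(s))$ whenever it contains $(t,q^+)$.

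On the straight segment, the right side of Eq. (4) is $y=tB\xi-t^2\nabla V$. To lowest order the path is displaced by $y\,s(s-1)/2$, which changes $F$ by $-|y|^2/24$. Further terms carry an additional factor $O(|t|+|\xi|)$. This gives Eq. (6).

With $\nabla$ acting on $q^+$, define

$$u_k(t,q^+,q^-)=\frac{u_0}2\int_0^1s^{k-1}\Big[\frac{\nabla^2u_{k-1}}{u_0}\Big](st,\gamma(s),q^-)\,ds. \tag{A1}$$

These functions are smooth, and even in $t$ if $A=0$. Along trajectories they solve the transport equations

$$\frac d{dt}\Big(\frac{t^ku_k}{u_0}\Big)=\frac{t^{k-1}\nabla^2u_{k-1}}{2u_0}.$$

Put $U=(2\pi i\hbar t)^{-d/2}e^{iR/\hbar}\sum_{k\le M}(i\hbar t)^ku_k$. Let $\theta(\xi)$ be a cutoff equal to 1 for $|\xi|\le r$ and supported in $|\xi|<2r$. The Hamilton–Jacobi equation, Van Vleck's continuity equation for $t^{-d}u_0^2$, and the transport equations give $(i\hbar\partial_t-\hat H)\theta U=e_1+e_2$, where

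$$e_1=\frac{\hbar^2}2\,\theta\,\frac{(i\hbar t)^M}{(2\pi i\hbar t)^{d/2}}\,e^{iR/\hbar}\,\nabla^2u_M,\qquad e_2=-[\hat H,\theta]U. \tag{A2}$$

By Eq. (6) and stationary phase in $q^+$, $\theta U\to\delta(q^+-q^-)$ as $t\to0$. Hence

$$\langle\psi_n|\theta U(t)\rangle=e^{-iE_nt/\hbar}\psi_n^*(q^-)+\frac1{i\hbar}\int_0^te^{-iE_n(t-s)/\hbar}\langle\psi_n|e_1(s)+e_2(s)\rangle\,ds.$$

We multiply by $\chi(t)e^{iEt/\hbar}/2\pi\hbar$, integrate over $t>0$, and sum against $\psi_n(q^+)$. The sum is legitimate in the sense of distributions, since the eigenfunction expansion of a test function converges locally with all derivatives. The integral in Eq. (7) is then $K_\chi^++Z$, with

$$Z=\frac1{2\pi i\hbar^2}\int_0^Te^{i(E-\hat H)\tau/\hbar}Z_\tau\,d\tau,\qquad Z_\tau=\int_0^T\chi(s+\tau)\,e^{iEs/\hbar}(e_1+e_2)(s)\,ds. \tag{A3}$$

The function $Z_\tau$ has compact support in $q^+$, and we bound its derivatives up to order $2d$. In $e_1$ each derivative costs at most a factor $C/\hbar s$, so this part is $O(\hbar^{2+M-5d/2})$.

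On the support of $e_2$ we have $|\xi|\ge r$. There $s^2\Phi'(s)=-|\xi|^2/2+O(s^2)$ is bounded away from zero for small $T$. Each integration by parts in $s$ gains a factor $\hbar s$, so this part is $O(\hbar^\infty)$.

The evolution is unitary and commutes with $\hat H$, so $\|Z\|+\|\hat H^dZ\|=O(\hbar^{M-5d/2})$. Elliptic regularity and the Sobolev inequality on a ball of radius $\hbar$ give, locally uniformly in $q$,

$$|u(q)|+\hbar|\nabla u(q)|\le C\hbar^{-d/2}\big(\|u\|+\|\hat H^du\|\big). \tag{A4}$$

Thus $Z=O(\hbar^{M-3d})$ pointwise. Negative times are treated in the same way, which proves Eq. (7).

By duality, Eq. (A4) also gives

$$\sum_n(1+|E_n|)^{-2d}\big(|\psi_n(q)|^2+\hbar^2|\nabla\psi_n(q)|^2\big)\le C\hbar^{-d}. \tag{A5}$$

## APPENDIX B: DERIVATION OF THE UNIFORM APPROXIMATION EQ. (12)

We use the division theorem of Malgrange and Mather [20]. Let $N(t,y)$ be smooth, and let $N(t,y_0)$ have a zero of exact order $n$ at $t=0$. Then every smooth $h$ can be written near $(0,y_0)$ as

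$$h=QN+\sum_{j<n}r_j(y)\,t^j, \tag{B1}$$

with $Q$ and $r_j$ smooth, and real for real data. If $N$ is a polynomial of degree $n$ in $t$ with constant leading coefficient, and $h$ has compact support in $t$, the identity holds for all real $t$ and on a neighborhood of $y_0$ independent of $h$. For analytic data there is a unique analytic division, that of Weierstrass.

### 1. The phase

Suppose that $F(t,\lambda_0)=\omega t^n+O(t^{n+1})$, with $\omega\ne0$ and $n\ge2$. We follow Moser's deformation method [21], using a flow that fixes the pole. Put $\rho=F-\omega t^n$ and, for $0\le\tau\le1$,

$$G=\omega t^n+\sum_{j<n}z_jt^j+\tau\rho(t,\lambda),\qquad N=t\,\partial_tG-G.$$

At $\lambda=\lambda_0$ and $z=0$ we have $N=(n-1)\omega t^n+O(t^{n+1})$ for every $\tau$. We may therefore write

$$\rho=QN+\sum_{j<n}r_j(\lambda,z,\tau)\,t^j.$$

A partition of unity in $\tau$ makes this valid on all of $[0,1]$. In the analytic case uniqueness does the same.

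At $\lambda=\lambda_0$ and $z=0$ we have $\rho=O(t^{n+1})$. Comparing Taylor coefficients shows that $r_j=0$ and $Q|_{t=0}=0$ there. Now consider the flow

$$\frac{dt}{d\tau}=-tQ,\qquad\frac{dz_j}{d\tau}=-r_j. \tag{B2}$$

It conserves $G/t$, because

$$\frac d{d\tau}\frac Gt=\frac1t\Big(\rho-\sum_jr_jt^j-QN\Big)=0.$$

For $\lambda=\lambda_0$, the point $(t,z)=(0,0)$ is a stationary solution. All nearby solutions therefore exist on $0\le\tau\le1$.

We start from $(t,0)$ at $\tau=1$ and call $(w,z)$ the point reached at $\tau=0$. Since the $r_j$ do not involve $t$, $z$ depends only on $\lambda$. The map $t\mapsto w$ is the flow of a scalar equation that fixes 0. Hence $w(0,\lambda)=0$ and $\partial_tw>0$, with $\partial_tw(0,\lambda_0)=1$. Conservation of $G/t$ gives

$$\frac Ft=\omega w^{n-1}+\sum_{j<n}z_j(\lambda)\,w^{j-1}. \tag{B3}$$

For $n=4$, taking $\mu w$ as the new variable yields Eq. (9). For $n=2$ and $\omega>0$, a rescaling yields the phase used in Eq. (18).

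Suppose that $F(-t,\iota\lambda)=F(t,\lambda)$ for an involution $\iota$ fixing $\lambda_0$. Then $G$, $N$ and $\rho$ are invariant under $(t,\lambda,z_j)\mapsto(-t,\iota\lambda,(-1)^jz_j)$. Averaging the division over this map makes the flow symmetric, so

$$w(-t,\iota\lambda)=-w(t,\lambda),\qquad z_j(\iota\lambda)=(-1)^jz_j(\lambda).$$

We take $\iota$ to be the identity if $A=0$, and the exchange of $q^\pm$ otherwise. This proves the symmetries stated in Sec. II B.

### 2. The amplitude

After the substitution $t\to w$, each term of Eq. (7) is a multiple of

$$\mathcal L[g]=\frac1{2\pi}\int(iw)^{-\nu}e^{i\phi/\hbar}g(w,\lambda)\,dw,$$

with $\nu=d/2$ and $g$ smooth and compactly supported in $w$. We first take $a>0$.

Let $P=w^2\phi'=-a+bw^2+2cw^3-w^4/4$. We choose $\mathcal U$ so small that its real zeros correspond to $|t|<T/2$. By Eq. (B1),

$$g=QP+\sum_{j=0}^3r_j(\lambda)(iw)^j.$$

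Let $\eta(w)$ be an even cutoff equal to 1 on an open interval containing the origin, the support of $g$ and the real zeros of $P$. We multiply the last identity by $\eta$ and integrate the term containing $P$ by parts:

$$\mathcal L[g]=\sum_{j=0}^3r_j\,\mathcal L[\eta\,(iw)^j]+i\hbar\,\mathcal L[g_1],\qquad g_1=w^2(\eta Q)'+(2-\nu)\,w\,\eta Q. \tag{B4}$$

On the support of $1-\eta$ we have $|\phi'|\ge C^{-1}(1+w^2)$. Removing $\eta$ from the sum thus costs $O(\hbar^\infty)$. We then rotate the two half lines into the lower half plane and scale $w$ by $\hbar^{1/3}$, which gives

$$\mathcal L[(iw)^j]=e^{i\sigma/\hbar}\,\hbar^{(1+j-\nu)/3}\,\mathcal I_{\nu-j}\big(a\hbar^{-4/3},b\hbar^{-2/3},c\hbar^{-1/3}\big).$$

The function $g_1$ is again smooth and compactly supported, so the step can be repeated on the same $\mathcal U$. Collecting powers of $\hbar$ and restoring the prefactor $\hbar^{-1}(2\pi\hbar)^{-d/2}$ produces the series (12).

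If $P$ is even, the division can be chosen to preserve parity, and then $g_1$ has the parity opposite to that of $g$. For $A=0$ and even $\chi$, the amplitude of order $\hbar^k$ thus has parity $(-1)^k$. Hence $\alpha_{jk}=0$ for odd $j+k$.

For Eq. (18) the same steps apply with $P=w^2-S^2/4$. Schläfli's integral for the Bessel function then gives $\mathcal L[(iw)^j]=e^{i\sigma/\hbar}(S/2)^{1+j-\nu}J_{\nu-1-j}(S/\hbar)$.

### 3. The remainder

We need a bound on $\mathcal L[g]$ that is uniform as $a\to0$. Let $2\nu$ be a positive integer, $h\in C_c^\infty(\mathbb R)$ and $\hat h(s)=\int e^{-isw}h(w)\,dw$. For every $x>0$,

$$\int(iw)^{-\nu}e^{ix/w}h(w)\,dw=\pi^{-\nu}\int_{\mathbb R^{2\nu}}e^{2i\sqrt x\,k_1}\,\hat h(|k|^2)\,dk. \tag{B5}$$

If $h$ vanishes near 0, this is the Fresnel integral. A piece of $h$ cut out smoothly on the scale $|w|<\epsilon$ contributes $O(\epsilon^\infty)$ to the right side, as one sees by scaling $k$ by $\epsilon^{-1/2}$. The identity therefore holds for all $h$.

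For $h$ with fixed support and an integer $m>\nu$, the right side is at most $C\|h\|_{C^m}$, independently of $x$. We take $x=a/\hbar$ and $h=g\,e^{i(\phi-a/w)/\hbar}$, and find $\mathcal L[g]=O(\hbar^{-m})$ uniformly on $\mathcal U$.

Truncating Eq. (12) at $k=M\geq 3d$ thus leaves an error

$$O(\hbar^{M-m-d/2})+O(\hbar^{M-3d}).$$

Both sides of Eq. (12) are continuous, so the estimate extends to $\xi=0$.

Equation (B4) also holds on each half line. There $g_1=O(w)$, so for $d\le3$ the remainder integrals converge absolutely and are uniformly bounded. This proves the statement for $K^\pm_\chi$ and completes the derivation.

Equation (B5) has a second consequence. If $h=g\,e^{i\Psi/\hbar}$ with $\Psi'<0$ on the support of $g$, then $\hat h(s)=O\big((s+\hbar^{-1})^{-\infty}\big)$ for $s\ge0$, and the integral is $O(\hbar^\infty)$. By Eq. (6), this applies in the variable $t$, with $\Psi=\Phi-|\xi|^2/2t$ and small $T$, near any diagonal point where $E<V$.

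## APPENDIX C: DEMONSTRATION OF EQS. (20), (21) AND (22)

For Eq. (20) we adapt the usual argument for points without loops [22]. We use two standard facts of the semiclassical calculus [23]. An operator can be inverted modulo $O(\hbar^\infty)$ where its symbol is elliptic. By Egorov's theorem, $\hat\Pi e^{-it\hat H/\hbar}\hat\Pi^*=O(\hbar^\infty)$ for bounded times at which the flow moves the compact microsupport of $\hat\Pi$ off itself.

Put $\chi_1=\chi(1-\chi_0)$ and $\hat f=f_{\chi_1}(E-\hat H)$. By hypothesis, the phase space point $(q_0,A(q_0))$ has a neighborhood that is disjoint from its images for $T/2\le|t|\le T_1$. Choose $\hat\Pi$ microsupported there and microlocally equal to 1 near that point. Then $\hat\Pi\hat f\hat\Pi^*=O(\hbar^\infty)$.

Let $\zeta(q)$ be a cutoff equal to 1 near $q_0$. If its support is small and $E$ is close to $V(q_0)$, the energy shell over that support lies where $\hat\Pi=1$. Hence, for every $k$,

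$$\zeta(1-\hat\Pi)=\hat O_k(\hat H-E)^k+O(\hbar^\infty)$$

with $\hat O_k$ uniformly bounded. Since $\|(\hat H-E)^k\hat f\|=O(\hbar^{k-1})$, we may insert $\hat\Pi$ on the left of $\hat f$ and its adjoint on the right. This gives $\|\zeta\hat f\zeta\|=O(\hbar^\infty)$.

By Eq. (A5), the first derivatives of the kernel of $\hat f$ are bounded by a fixed power of $1/\hbar$. Testing against bumps of radius $\hbar^L$, with $L$ arbitrary, turns the norm estimate into a pointwise one. This proves Eq. (20).

For Eqs. (21) and (22) we follow Hörmander's Tauberian method [24]. At $\xi=0$ we have $a=c=\sigma=0$. If also $E=V(q)$, then $F=O(t^4)$ and so $b=0$. Consequently $|b|\le C|E-V(q)|$ on the diagonal.

As $x\to-\infty$, $\mathcal I_\nu(0,x,0)$ decays exponentially. As $x\to+\infty$, steepest descent gives a contribution from the origin and one from the saddles $\pm2\sqrt x$. Thus

$$|\mathcal I_\nu(0,x,0)|\le C\big[(1+|x|)^{\nu-1}+(1+|x|)^{-\nu/2-1/4}\big]. \tag{C1}$$

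We insert this into Eq. (12) with $x=b\hbar^{-2/3}$, noting that $\hbar^{j/3}(1+|x|)^{j/2}$ is bounded. The result is

$$|K_\chi(q,q,E)|\le C\hbar^{-d}\big(|E-V(q)|+\hbar^{2/3}\big)^{(d-2)/2}.$$

Now take $\chi$ to be the convolution square of a narrow, even, nonnegative bump. Then $f_\chi\ge0$, and $f_\chi(s)\ge1/C\hbar$ for $|s|\le\hbar$. For $(q,q,E')$ near $\lambda_0$ it follows that

$$\sum_{|E_n-E'|\le\hbar}|\psi_n(q)|^2\le C\hbar^{1-d}\big(|E'-V(q)|+\hbar^{2/3}\big)^{(d-2)/2}. \tag{C2}$$

At $E'=E+k\hbar$ the right side exceeds its value at $E$ by at most a factor $(1+|k|)^{(d-2)/2}$. This is summable against the weight $(1+|k|)^{-2d}$. Levels beyond a fixed distance from $E$ contribute $O(\hbar^d)$ to the weighted sum, by Eq. (A5). This proves Eq. (21) for $q^+=q^-$, and the Cauchy–Schwarz inequality gives the general case.

Finally, $\int_{-\infty}^Ef_{\chi_0}(E'-E_n)\,dE'$ differs from the indicator of $E_n\le E$ by at most $C(1+|E-E_n|/\hbar)^{-2d}$. By Eq. (21), the sharp projector equals

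$$\int_{-\infty}^EK_{\chi_0}(q^+,q^-,E')\,dE'+O(\mathcal R).$$

Energies below $E_*=\min V-1$ contribute $O(\hbar^\infty)$, by Eq. (A5). On $[E_*,E]$ we integrate Eq. (7), with $T$ chosen small enough for this range. The integration multiplies the amplitude by $\hbar/it$, to be evaluated at the two end points.

The term at $E_*$ is $O(\hbar^\infty)$, by the last paragraph of Appendix B. The term at $E$ has the form treated in Appendix B with $\nu=d/2+1$, and its expansion is Eq. (22).

## REFERENCES

[1] M. V. Berry, J. Phys. A **10**, 2083 (1977).

[2] S. Hortikar and M. Srednicki, Phys. Rev. Lett. **80**, 1646 (1998).

[3] F. Toscano and C. H. Lewenkopf, *Semiclassical spatial correlations in chaotic wave functions*, arXiv:nlin/0108032.

[4] V. M. Babich, USSR Comput. Math. Math. Phys. **5**(5), 247 (1965).

[5] E. E. Narimanov, N. R. Cerruti, H. U. Baranger, and S. Tomsovic, Phys. Rev. Lett. **83**, 2640 (1999).

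[6] W. E. Bies and E. J. Heller, J. Phys. A **35**, 5673 (2002).

[7] J. D. Urbina and K. Richter, arXiv:nlin/0304042.

[8] D. S. Dean, P. Le Doussal, S. N. Majumdar, and G. Schehr, arXiv:1609.04366.

[9] B. Hanin, S. Zelditch, and P. Zhou, arXiv:1602.06848, Theorem 1.1.

[10] A. Deleporte and G. Lambert, arXiv:2109.02121, Theorem II.2.

[11] R. E. Langer, Phys. Rev. **51**, 669 (1937).

[12] R. F. Ribeiro, D. Lee, A. Cangi, P. Elliott, and K. Burke, arXiv:1409.6802; R. F. Ribeiro and K. Burke, arXiv:1510.05676.

[13] J. Roccia, M. Brack, and A. Koch, arXiv:0912.4374.

[14] V. Kanellopoulos, M. Kleber, and T. Kramer, arXiv:0906.1338.

[15] I. Bogaevskii and M. Rouleux, arXiv:2606.26962.

[16] V. Ivrii, arXiv:2108.13675, Theorems 1.1 and 1.2 and Sec. 2.3.

[17] C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957); N. Bleistein, J. Math. Mech. **17**, 533 (1967); J. J. Duistermaat, Commun. Pure Appl. Math. **27**, 207 (1974).

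[18] O. Vallée and M. Soares, *Airy Functions and Applications to Physics* (Imperial College Press, London, 2004).

[19] D. Fujiwara, Duke Math. J. **47**, 559 (1980); K. Yajima, J. Analyse Math. **56**, 29 (1991).

[20] J. N. Mather, Ann. Math. **87**, 89 (1968); L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 7.5.

[21] J. Moser, Trans. Am. Math. Soc. **120**, 286 (1965).

[22] C. D. Sogge and S. Zelditch, Duke Math. J. **114**, 387 (2002).

[23] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012).

[24] L. Hörmander, Acta Math. **121**, 193 (1968).
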